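# Properly edge-coloured graphs decompose into linearly many rainbow paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Botler, Dross, Naia and Skokan asked whether the edges of every properly edge-coloured $n$-vertex graph can be covered by $O(n)$ rainbow paths. The best general bound was $O(n\log n)$. We prove that $62n$ rainbow paths always suffice. We then prove that $O(n)$ rainbow paths suffice even if they must be edge-disjoint.

## 1. Introduction

A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. Lovász [8] proved that the edges of every $n$-vertex graph can be partitioned into at most $n/2$ paths and cycles, and hence into at most $n$ paths. Bonamy, Botler, Dross, Naia and Skokan [2, Problem 4] asked for a rainbow analogue (see also [1, Question 7.4]):

> Can the edges of every properly edge-coloured $n$-vertex graph be covered by $O(n)$ rainbow paths?

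For general graphs the best known bound was $O(n\log n)$, obtained by repeatedly removing a longest rainbow path [1, 7]. The authors of [2] remark that a linear bound holds for trails. For paths, linear bounds were known for several random graph models (see the references in [7]). Recently Liu, Xu and Yang [7] proved the sharp bound $(1/2+o(1))n$ for graphs of linear minimum degree, and found the asymptotic answer for complete multipartite graphs. They also note that some graphs need $5n/6-O(1)$ paths.

We answer the question for all graphs.

**Theorem 1.** *The edges of every properly edge-coloured $n$-vertex graph can be covered by at most $62n$ rainbow paths.*

Our main result is that the paths can be taken edge-disjoint, as in Lovász's theorem.

**Theorem 2.** *There is an absolute constant $C$ such that the edges of every properly edge-coloured $n$-vertex graph can be partitioned into at most $Cn$ rainbow paths.*

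Both bounds are best possible up to the constant, which we do not optimise. Theorem 2 extends to arbitrary colourings.

**Corollary 3.** *If every colour class of an edge-coloured $n$-vertex graph has maximum degree at most $b$, then its edges can be partitioned into at most $C(b+1)n$ rainbow paths.*

Indeed, Vizing's theorem splits each colour class into $b+1$ matchings, so the graph splits into $b+1$ properly coloured subgraphs. A monochromatic $b$-regular graph shows that the order $bn$ is optimal. The case $b=2$ shows that every path decomposition has an "orthogonal mate" of linear size: a second path decomposition whose members share at most one edge with each member of the first.

**Method.** We place many growing rainbow paths at each vertex, and let pairs of them exchange places along short paths. This is inspired by the "pedestrian" proof, due to Friedgut (see [10]), of the Graham–Kleitman theorem on increasing trails [5]. Making the most valuable exchanges first and applying duality gives exact fractional decompositions (Section 2). We round these by a random deletion process in the spirit of the Rödl nibble [9] (Section 3). The usual logarithmic loss disappears because the fractional cost of the remaining edges decays exponentially in time. This proves Theorem 1 (Section 4).

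For Theorem 2, deleted edges cannot be reused. Section 5 obtains the required decay using only the remaining edges. Section 6 applies this to nearly regular graphs, and Section 7 reduces the general case to that one.

**Notation.** Graphs are finite, simple and properly edge-coloured by $c$. Logarithms are natural, implied constants are absolute, and $z^+=\max\{z,0\}$.

A *label* is a vertex or a colour. For a path $P$, let $|P|$ be its number of edges and $L(P)$ its set of labels. If $P$ is rainbow, then $|L(P)|=2|P|+1$. Two rainbow paths with a common end $x$ concatenate to a rainbow path if $x$ is their only common label.

A vertex $u$ *sees* a label $h$ if some edge $uv$ has $h\in\{v,c(uv)\}$. By properness this edge is unique, and we denote it by $e(u,h)$. Thus $u$ sees exactly $2d(u)$ labels. A rainbow path has at most two edges at each vertex and at most one of each colour, so:

$$\text{for fixed } h,\text{ a rainbow path contains } e(u,h)\text{ for at most two vertices } u. \tag{1}$$

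Put $\lambda(x)=\sum_{u\in N(x)}1/d(u)$. In an $n$-vertex graph, $\sum_x\lambda(x)\le n$.

A *fractional decomposition* of $H$ gives nonnegative weights to the rainbow paths of $H$ so that the paths through each edge have total weight exactly $1$. Let $\tau^*(H)$ be the minimum total weight of a fractional decomposition.

## 2. Fractional decompositions by swapping

We use the following form of the separating hyperplane theorem.

**Duality.** *Let $\mathcal P$ be a family of subsets of a finite set $\Omega$, let $a\in\mathbb R^\Omega$, and let $B>0$. Suppose that for every $w\in\mathbb R^\Omega$ some $P\in\mathcal P$ satisfies $\sum_{i\in P}w_i\ge\langle a,w\rangle/B$. Then $a/B$ is a convex combination of the indicator vectors of members of $\mathcal P$.*

Our families will always contain the empty set, whose weight we discard afterwards.

**Lemma 4.** *Finitely many items have demands $a_i>0$ and real values $g_i$. A move selects a currently available item, with repetition allowed. Let $M>0$, and suppose that after any $s$ moves the unavailable items have total demand at most $s/M$. Then some sequence of moves has total value at least $M\sum_i a_ig_i^+$.*

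*Proof.* Number the items of positive value so that $g_1\ge\dots\ge g_m>0$, and put $A_j=a_1+\dots+a_j$. While $s<MA_j$, one of the first $j$ items is available. Make $\lceil MA_m\rceil$ moves, always selecting the available item of least index. For every $j$, at least $MA_j$ moves select one of the first $j$ items. Writing $g_{m+1}=0$, the total value is at least
$$\sum_{j\le m}(g_j-g_{j+1})MA_j=M\sum_{j\le m}a_jg_j.\qquad\square$$

Let $\mathcal Q$ be a set of rainbow paths of positive length, called *pieces*, with demands $a_Q>0$. A *chain* is a set of pieces that can be concatenated, in some order and directions, into one rainbow path. The *load* of a vertex $x$ is
$$\ell(x)=\max_{h\ne x}\ \sum\{a_Q:\ x\text{ is an end of }Q,\ h\in L(Q)\}.$$

**Lemma 5.** *Suppose that every piece has at most $r$ edges. Then the chains can be given nonnegative weights, of total at most $2r\sum_x\ell(x)$, so that the chains containing each piece $Q$ have total weight exactly $a_Q$.*

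*Proof.* We may assume $\mathcal Q\neq\varnothing$. Fix real values $w_Q$ and a large $M$. A *walker at $x$* is a rainbow path with last vertex $x$. Start with $N_x=\lceil4rM\ell(x)\rceil$ walkers of length zero at each $x$.

A piece $Q$ is *blocked* at its end $x$ if every walker at $x$ shares with $Q$ a label other than $x$. It is *available* if it is blocked at neither end. If $Q$ is available and has ends $x,y$, we can *swap along $Q$*: extend one walker at $x$ along $Q$ to $y$, and one walker at $y$ along $Q$ to $x$, so that both remain rainbow paths. This preserves the number of walkers at every vertex.

A walker $W$ at $x$ has $2|W|$ labels other than $x$. The pieces ending at $x$ that contain one of these labels have total demand at most $2|W|\ell(x)$. Averaging over the walkers at $x$, the pieces blocked at $x$ have total demand at most
$$\frac1{N_x}\sum_{W\text{ at }x}2|W|\ell(x)\le\frac1{2rM}\sum_{W\text{ at }x}|W|.$$
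After $s$ swaps the walkers have total length at most $2rs$. So the unavailable pieces have total demand at most $s/M$.

Apply Lemma 4. Each swap adds its piece to two walkers, so the pieces of some walker form a chain of value at least
$$\frac{2M\sum_Q a_Qw_Q^+}{4rM\sum_x\ell(x)+n},$$
where $n$ is the number of vertices. There are finitely many chains. Letting $M\to\infty$ gives a chain of value at least $\langle a,w\rangle/(2r\sum_x\ell(x))$, and duality completes the proof. $\square$

If the pieces are the edges of $G$, each with demand $1$, then $\ell(x)\le1$. Hence $\tau^*(G)\le2n$ for every properly edge-coloured $n$-vertex graph.

## 3. The deletion process

Let $\Omega$ be a finite set. Suppose that for each $S\subseteq\Omega$ we have nonnegative weights $\mu_S(P)$ on the nonempty sets $P\subseteq S$, with $\sum_{P\ni i}\mu_S(P)=1$ for all $i\in S$. Write $\|\mu_S\|$ for the total weight.

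The *deletion process* is the continuous-time Markov chain $(S_t)$ with $S_0=\Omega$ that jumps from $S$ to $S\setminus P$ at rate $\mu_S(P)$. Each element survives until time $t$ with probability $\mathrm e^{-t}$, so almost surely the deleted sets eventually partition $\Omega$. For $T\le\infty$,
$$\mathbb E[\text{number of deletions up to time }T]=\int_0^T\mathbb E\|\mu_{S_t}\|\,dt. \tag{2}$$

The next lemma is an analogue for this process of Finner's inequality [3] and of the tail bounds for read-$k$ families [4].

**Lemma 6.** *Let $B_1,\dots,B_m\subseteq\Omega$, with repetitions allowed, and let $\rho$ be a positive integer. Suppose that:*

- *every set of positive weight meets $B_i$ for at most $\rho$ indices $i$;*
- *whenever $B_i\subseteq S$, the sets meeting $B_i$ have total $\mu_S$-weight at least $\kappa>0$.*

*Fix $T<\infty$ and put $q=\mathrm e^{-\kappa T}$. Let $Y_i$ be the indicator of $B_i\subseteq S_T$. Let $X=\sum_i a_iY_i$, where $0<a_i\le a$, and let $\nu\ge q\sum_i a_i$.*

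*(a) We have $\mathbb E\exp\big((X-2\nu)/(\rho a)\big)\le1$.*

*(b) If all $a_i=1$ and $0<\nu<1$, then $\Pr(X\ge z)\le \mathrm e\,\nu^{z/\rho}$.*

*(c) If the $B_i$ are singletons and $\kappa=1$, then $\operatorname{Var}X\le\rho q\sum_i a_i^2$. If moreover all $a_i=1$, then $\Pr(X\le qm/2)\le\exp(-qm/(8\rho))$.*

*Proof.* We claim that
$$\mathbb E\exp\Big(\frac1\rho\sum_i\theta_iY_i\Big)\le\exp\Big(\frac q\rho\sum_i(\mathrm e^{\theta_i}-1)\Big) \tag{3}$$
for all $\theta_i\ge0$, and for all real $\theta_i$ in the setting of (c). For $t\le T$ define the positive quantities
$$M_i(t)=1+(\mathrm e^{\theta_i}-1)\,\mathrm e^{-\kappa(T-t)}\,\mathbf 1[B_i\subseteq S_t],\qquad Z(t)=\prod_iM_i(t)^{1/\rho}.$$
Between jumps, $Z'=\frac{\kappa Z}{\rho}\sum_i(1-1/M_i)$. Deleting $P$ multiplies $Z$ by
$$\prod_{i:\,B_i\cap P\ne\varnothing}M_i^{-1/\rho}\le1-\frac1\rho\sum_{i:\,B_i\cap P\ne\varnothing}(1-1/M_i).$$
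This is the AM–GM inequality, after padding with ones to obtain $\rho$ terms.

Let $\kappa_i$ be the current total weight of the sets meeting $B_i$. The drift of $Z$ is at most
$$\frac Z\rho\sum_i(\kappa-\kappa_i)(1-1/M_i).$$
Terms with $B_i\not\subseteq S_t$ vanish. The other terms are nonpositive if $\theta_i\ge0$, and are zero in the setting of (c). Hence $\mathbb EZ(T)\le Z(0)$, which implies (3).

For (a), take $\theta_i=a_i/a$ and use $\mathrm e^\theta-1\le2\theta$ on $[0,1]$. For (b), take $\theta_i=\log(1/\nu)$ and apply Markov's inequality. For the variance in (c), take $\theta_i=s\rho a_i$ and compare the second-order terms in $s$ of the logarithms of both sides of (3); the first-order terms agree. For the lower tail, take $\theta_i=-1$, apply Markov's inequality, and use $1/2-1/\mathrm e>1/8$. $\square$

## 4. Proof of Theorem 1

The edges at a vertex of degree less than $100$ can be covered by $50$ rainbow paths of length at most two. By induction on $n$ we may therefore assume $\delta(G)\ge100$.

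For an edge $uv$, let $\mathcal Q_{uv}$ be the set of rainbow paths $xuvy$ in $G$. Then
$$|\mathcal Q_{uv}|\ge(d(u)-1)(d(v)-3)\ge0.96\,d(u)d(v).$$
Give each member of $\mathcal Q_{uv}$ demand $1/|\mathcal Q_{uv}|$.

For $F\subseteq E(G)$, apply Lemma 5 to $\bigcup_{e\in F}\mathcal Q_e$, and call the loads $\ell_F$. Replace each chain by the set of middle edges of its pieces. A chain contains at most one member of each $\mathcal Q_e$, so we obtain weights $\mu_F$ as required for a deletion process on $E(G)$. They satisfy $\|\mu_F\|\le6\sum_x\ell_F(x)$, and every set of positive weight is contained in a rainbow path.

Consider the pieces $xuvy$ with a given end $x$ that contain a given label $h\ne x$. If $h\in\{u,c(xu)\}$, then $u$ is determined. If $h\in\{v,c(uv)\}$, then $u$ determines $v$. If $h\in\{y,c(vy)\}$, then $v$ determines $y$. Therefore
$$0.96\,\ell_F(x)\le\max_{u\in N(x)}X_u+\max_hX_{x,h}+X'_x,$$
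where
$$X_u=\frac{d_F(u)}{d(u)},\qquad X_{x,h}=\sum_{\substack{u\in N(x)\\ e(u,h)\in F}}\frac1{d(u)},\qquad X'_x=\sum_{u\in N(x)}\ \sum_{v:\,uv\in F}\frac1{d(u)d(v)}.$$

Now let $F=S_t$ and $p=\mathrm e^{-t}$. Then $\mathbb EX_u=p$, $\mathbb EX_{x,h}\le p\lambda(x)$ and $\mathbb E\sum_xX'_x=pn$. Using (1), apply Lemma 6(c) with $\rho=2$. Since $u$ sees $2d(u)$ labels, we get
$$\sum_{u\in N(x)}\operatorname{Var}X_u\le2p\lambda(x),\qquad \sum_h\operatorname{Var}X_{x,h}\le4p\lambda(x).$$
Any finite family of random variables $\xi_i$ of finite variance satisfies
$$\mathbb E\max_i\xi_i\le\max_i\mathbb E\xi_i+\Big(\sum_i\operatorname{Var}\xi_i\Big)^{1/2}.$$
Also $\sum_x\sqrt{\lambda(x)}\le n$ by Cauchy–Schwarz. It follows that
$$\mathbb E\|\mu_{S_t}\|\le\frac{6n}{0.96}\Big(3\mathrm e^{-t}+(2+\sqrt2)\,\mathrm e^{-t/2}\Big).$$
By (2), the expected total number of deletions is at most $6.25(7+2\sqrt2)n<62n$. Each deleted set lies in a rainbow path, and the deleted sets cover $E(G)$. $\square$

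## 5. A stronger fractional bound

In Section 4 the outer edges of a piece may already have been deleted. For a decomposition we need to improve the bound $\tau^*(H)\le2n$ using only the edges of the remaining graph $H$. We do this by steering each walker to a vertex that sees few of its labels.

For a vertex $v$ of $H$ and a label $h\ne v$, let $N_H(v,h)$ be the set of neighbours of $v$ in $H$ that see $h$ in $H$.

**Lemma 7.** *Let $H$ have $n$ vertices and minimum degree at least $40$. Suppose that $|N_H(v,h)|\le\eta\, d_H(v)$ for all $v$ and all $h\ne v$. Put*
$$\beta(v)=\max_{h\ne v}\sum_{u\in N_H(v,h)}\frac1{d_H(u)}.$$
*Then $\tau^*(H)\le1080\,\eta n+144\sum_v\beta(v)$.*

*Proof.* Degrees and neighbourhoods refer to $H$. Put
$$b(x)=180\eta+6\beta(x)+18\sum_{u\in N(x)}\frac{\beta(u)}{d(u)}.$$
The claimed bound equals $6\sum_xb(x)$. Fix real edge values $w(e)$. By duality, it suffices to find a rainbow path, possibly of length zero, of value at least $\sum_ew(e)/(6\sum_xb(x))$.

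**Step 1: adjusted values.** Let $\Gamma(v)$ consist of $\lceil d(v)/3\rceil$ neighbours $y$ of $v$ with the largest values $w(vy)$. Put
$$\alpha(v)=\max\Big\{0,\,-\min_{y\in\Gamma(v)}w(vy)\Big\},\qquad g(uv)=w(uv)-\alpha(u)-\alpha(v).$$
We claim that
$$\sum_eg(e)^+\ge\sum_ew(e). \tag{4}$$
For an edge $e$ at $v$, let $f_v(e)=\alpha(v)$ if $w(e)>-\alpha(v)$, and $f_v(e)=-\alpha(v)/2$ otherwise. If $\alpha(v)>0$, the first case holds for fewer than $d(v)/3$ edges. So $\sum_{e\ni v}f_v(e)\le0$ for every $v$.

Every edge $e=uv$ satisfies $w(e)\le g(e)^++f_u(e)+f_v(e)$. Indeed, if the first case holds at both ends, this follows from the definition of $g$. If the second case holds only at $u$, then $w(e)\le-\alpha(u)\le f_u(e)+f_v(e)$. If it holds at both ends, then $w(e)\le-(\alpha(u)+\alpha(v))/2$. Summing over $e$ proves (4).

**Step 2: random swaps.** Fix a large $M$, and start with $N_x=\lceil12Mb(x)\rceil$ walkers of length zero at each $x$. For a walker $W$, let $L^-(W)$ be $L(W)$ with the two ends and the colour of the last edge removed. If $|W|=0$, let $L^-(W)=\varnothing$. Call a walker $W$ at $x$ *good* if $x$ sees at most $60\eta|W|$ labels of $L^-(W)$. We shall keep all walkers good.

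A *trial* for an edge $uv$ is the following experiment. Choose $x\in\Gamma(u)$ uniformly, and then a walker $W$ at $x$ uniformly. Independently choose $y\in\Gamma(v)$ and a walker $W'$ at $y$ in the same way. Let $\widetilde W$ be $W$ followed by $xuvy$, with one exception: if the last edge of $W$ is $ux$, delete that edge and then append $uvy$. Define $\widetilde W'$ symmetrically from $W'$ and $yvux$.

The trial *succeeds* if $xuvy$ is a rainbow path and $\widetilde W,\widetilde W'$ are both good walkers. In that case a *swap* replaces $W,W'$ by $\widetilde W,\widetilde W'$. Call $uv$ *available* if some outcome of its trial succeeds.

A swap preserves the number of walkers at each vertex and increases their total length by at most $6$. It changes their total value by
$$2w(uv)+2\varepsilon\,w(xu)+2\varepsilon'w(vy)\ge2g(uv), \tag{5}$$
where $\varepsilon,\varepsilon'\in\{0,1\}$, and each is $0$ exactly when the exception applies to the corresponding walker.

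**Step 3: how a trial can fail.** The walk $xuvy$ is a rainbow path unless $x=v$, $y=u$, $y=x$ or $c(vy)=c(xu)$. These events have total probability at most $4\cdot3/40=3/10$.

Say that $W$ has a *conflict* if one of the following holds:

1. $u$ or $c(xu)$ lies in $L^-(W)$;
2. $v$ or $c(uv)$ lies in $L(W)\setminus\{x\}$;
3. $y$ or $c(vy)$ lies in $L(W)\setminus\{x,u\}$.

Conflicts of $W'$ are defined symmetrically.

Suppose that $xuvy$ is a rainbow path and $W$ has no conflict. Then $v,c(uv),y,c(vy)\notin L(W)$. If $W$ does not have last edge $ux$, then also $u,c(xu)\notin L(W)$, by properness at $x$ and the absence of a conflict of type 1. In either case $\widetilde W$ is a rainbow path.

Next fix $x$ and $W$. Among the choices of $y$ for which $\widetilde W$ is a rainbow path, neither $|\widetilde W|$ nor $K=L^-(\widetilde W)$ depends on $y$. Moreover $v\notin K$ and $|K|\le2|\widetilde W|$. Each label of $K$ is seen by at most $\eta d(v)$ neighbours of $v$. Hence at most $d(v)/30$ neighbours of $v$ see more than $60\eta|\widetilde W|$ labels of $K$. So the probability that $\widetilde W$ is a rainbow path but is not good is at most $1/10$. The same holds for $\widetilde W'$.

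Let $\pi(uv)$ be the probability that $W$ or $W'$ has a conflict. We have shown that the trial fails with probability at most $\pi(uv)+1/2$. Thus $uv$ is available whenever $\pi(uv)<1/2$.

**Step 4: counting conflicts.** Fix a walker $W$ at $x$. It can be chosen on the $u$-side of the trial for $uv$ only if $u\in N(x)$, and then with probability at most $3/(d(u)N_x)$. We bound its contribution to $\sum_e\pi(e)$.

- *Type 1.* Since $W$ is good, at most $60\eta|W|$ vertices $u$ qualify, and each lies in $d(u)$ edges. The contribution is at most $180\eta|W|/N_x$.
- *Type 2.* For each of the $2|W|$ labels $h\ne x$ of $W$, we need $u\in N_H(x,h)$, and then $v$ is determined. The contribution is at most $6\beta(x)|W|/N_x$.
- *Type 3.* For each such $h$ and each $u\in N(x)\setminus\{h\}$, we need $v\in N_H(u,h)$. Then $y$ is determined, and it is chosen with probability at most $3/d(v)$. The contribution is at most $\frac{18|W|}{N_x}\sum_{u\in N(x)}\beta(u)/d(u)$.

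The total contribution of $W$ is at most $b(x)|W|/N_x\le|W|/(12M)$. After $s$ swaps we therefore have $\sum_e\pi(e)\le s/(2M)$, so at most $s/M$ edges are unavailable.

By Lemma 4, (4) and (5), some sequence of swaps gives walkers of total value at least $2M\sum_ew(e)$. There are $(12+o(1))M\sum_xb(x)$ walkers as $M\to\infty$. Averaging and letting $M\to\infty$ gives the required path. $\square$

**Corollary 8.** *Let $z\geq1$. If $H$ has $n$ vertices and $|N_H(v,h)|\le z$ for all $v$ and all $h\ne v$, then $H$ decomposes into $O(zn)$ rainbow paths.*

*Proof.* The hypothesis passes to subgraphs. While at least $40n$ edges remain, choose $K=40\cdot2^i$ so that the number of remaining edges lies in $[Kn,2Kn)$. The remaining graph has a subgraph $H'$ of minimum degree at least $K$, on $n'$ vertices say.

Lemma 7 applies to $H'$ with $\eta=z/K$ and $\beta(v)\le z/K$, so $\tau^*(H')=O(zn'/K)$. Since $H'$ has at least $Kn'/2$ edges, it contains a rainbow path of length $\Omega(K^2/z)$. Remove this path.

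We remove $O(zn/K)$ paths for each value of $K$, and so $O(zn)$ in all. The last fewer than $40n$ edges are used as single-edge paths. $\square$

## 6. Nearly regular graphs

**Proposition 9.** *Let $k$ be larger than a suitable absolute constant. Every $n$-vertex graph $G$ with all degrees in $[k,k^{5/4}]$ decomposes into $O(n)$ rainbow paths.*

*Proof.* In this proof $d$, $\lambda$ and $e(u,h)$ refer to $G$. We identify edge sets with spanning subgraphs.

**The process.** Given $H\subseteq G$, put each edge of $H$ independently and uniformly into one of two *halves*. Take an optimal fractional decomposition of each half and add the two. Let $\mu_H$ be the average of the result over all such splits. This is a fractional decomposition of $H$, and
$$\|\mu_H\|=2\,\mathbb E\,\tau^*(H'),$$
where $H'$ is a random half of $H$.

Two distinct edges lie in the same half with probability $1/2$. So the paths containing both have $\mu_H$-weight at most $1/2$, and the paths containing at least one have weight at least $3/2$. Run the corresponding deletion process $(H_t)$ from $H_0=G$ until time $T=0.9\log k$.

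Fix $v$ and $h\ne v$. For each $u\in N_G(v,h)$ with $c(uv)\ne h$, the set $B_u=\{vu,e(u,h)\}$ consists of two distinct edges. The condition $c(uv)\ne h$ excludes at most one $u$. We have $u\in N_{H_t}(v,h)$ exactly when $B_u\subseteq H_t$. By (1), a rainbow path meets $B_u$ for at most four vertices $u$. So Lemma 6 applies to these sets with $\rho=4$ and $\kappa=3/2$.

**The cost up to time $T$.** Fix $t\le T$ and put $p=\mathrm e^{-t}$, so that $pk\ge k^{1/10}$. Let $H'$ be a random half of $H_t$. Call $v$ *typical* if $d_{H'}(v)\ge pd(v)/8$ and, for all $h\ne v$,
$$|N_{H_t}(v,h)|\le2p^{3/2}d(v)+2k^{1/20},\qquad \sum_{u\in N_{H_t}(v,h)}\frac1{d(u)}\le2p^{3/2}\lambda(v)+\frac{2k^{1/20}}k. \tag{6}$$

By Lemma 6(c) with $\rho=2$, followed by Hoeffding's inequality for the halving, the degree condition fails with probability at most $2\exp(-k^{1/10}/16)$. By Lemma 6(a), with $a=1$ and $a=1/k$ respectively, each inequality in (6) fails with probability at most $\exp(-k^{1/20}/4)$. At most $2k^{5/2}$ labels $h$ have $N_G(v,h)\neq\varnothing$. Hence $v$ is atypical with probability at most $k^{-3}$.

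Delete the atypical vertices from $H'$. Then repeatedly delete any vertex that retains less than a third of its $H'$-edges. Call the resulting graph $H''$.

When a vertex with $j$ remaining edges is deleted in the second phase, the number of $H'$-edges between deleted and undeleted vertices falls by more than $j$. So the second phase loses no more edges than the first. The expected total number of lost edges is therefore at most $2nk^{5/4}k^{-3}\le n/k$.

Every vertex of $H''$ has degree at least $pd(v)/24\ge40$. By (6), if $H''$ is nonempty then Lemma 7 applies to it with
$$\eta=48\big(p^{1/2}+k^{-1/20}\big),\qquad \beta(v)\le48\big(p^{1/2}\lambda(v)+k^{-1/20}\big).$$
Since $\tau^*(H')$ is at most $\tau^*(H'')$ plus the number of lost edges,
$$\mathbb E\|\mu_{H_t}\|=O\big(n(\mathrm e^{-t/2}+k^{-1/20})\big).$$
By (2), the expected number of paths deleted up to time $T$ is $O(n)$.

**The remaining edges.** We have $\mathrm e^{-3T/2}d(v)\le k^{-1.35}k^{1.25}=k^{-1/10}$. Lemma 6(b) gives
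$$\Pr\big(|N_{H_T}(v,h)|>160\big)\le \mathrm e\,k^{-4}.$$
Whenever this event occurs for some $h$, remove all edges of $H_T$ at $v$ as single-edge paths. The expected number of these paths is at most $n\cdot k^{5/4}\cdot2k^{5/2}\cdot \mathrm ek^{-4}=O(n)$. What is left satisfies the hypothesis of Corollary 8 with $z=160$.

Altogether we obtain a decomposition of $G$ whose expected number of paths is $O(n)$. $\square$

## 7. Proof of Theorem 2

We split $G$ into nearly regular layers, with each vertex in boundedly many layers, and a set of other edges. The other edges are arranged into short paths whose ends are concentrated on few vertices. The following lemma then joins these short paths.

**Lemma 10.** *Let $\mathcal Q$ be a set of edge-disjoint pieces, each with at most four edges and with demand $1$. Let $\ell(x)$ be the load of $x$, and suppose that at most $D(x)$ pieces end at $x$. Then the union of the pieces decomposes into*
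$$O\Big(\sum_x\big(\ell(x)+D(x)^{1/100}\big)\Big)$$
*rainbow paths.*

*Proof.* Run the deletion process on $\Omega=\mathcal Q$, with $\mu_S$ given by Lemma 5. Then $\|\mu_S\|\le8\sum_x\ell_S(x)$, where $\ell_S$ is the load for the pieces in $S$.

Fix a vertex $x$ at which some piece ends. A chain contains at most two pieces ending at $x$. The load $\ell_{S_t}(x)$ is a maximum of at most $8D(x)$ counts, one for each label. Lemma 6(a) applies to each count with $\rho=2$, $a=1$ and $\nu=\mathrm e^{-t}\ell(x)$. Summing over the labels and using Jensen's inequality gives
$$\mathbb E\,\ell_{S_t}(x)\le2\mathrm e^{-t}\ell(x)+2\log(8D(x)).$$
We also have $\mathbb E\,\ell_{S_t}(x)\le \mathrm e^{-t}D(x)$. Use the first bound for $t\le\log D(x)$ and the second afterwards. This gives
$$\int_0^\infty\mathbb E\,\ell_{S_t}(x)\,dt\le2\ell(x)+2\log^2(8D(x))+1,$$
and the lemma follows from (2). $\square$

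We also need an elementary estimate. Let $(X_h)$ be a finite family in which each $X_h$ is a sum of independent indicator variables. If $\mathbb EX_h\le\nu$ for every $h$, and $\sum_h\mathbb EX_h\le N$, then
$$\mathbb E\max_hX_h\le2\nu+2\log(1+N). \tag{7}$$
Indeed, $\mathbb E2^{X_h}-1\le\exp(\mathbb EX_h)-1\le \mathrm e^\nu\,\mathbb EX_h$. Jensen's inequality then gives $2^{\mathbb E\max_h X_h}\le1+\mathrm e^\nu N\le \mathrm e^\nu(1+N)$.

Now let $G$ be any properly edge-coloured $n$-vertex graph.

### Step 1: layers

Let $k_0$ be a large absolute constant and put $k_{j+1}=k_j^{1.1}$. Note that $\sum_jk_j^{-\varepsilon}$ converges for each fixed $\varepsilon>0$. Choose $J$ with $k_J\ge n$. Put $R_J=G$, and let $G_j$ have no vertices for $j>J$.

For $j=J,J-1,\dots,0$, given a spanning subgraph $R_j$ with at most $k_{j+1}n$ edges, proceed as follows.

- Let $U_j$ be the set of non-isolated vertices of $R_j$ that have degree more than $k_{j+2}$ in $R_j$ or belong to $G_{j+20}$.
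- Let $F_j$ be the set of edges of $R_j$ meeting $U_j$. Direct each towards an endpoint in $U_j$, and call these edges *arcs*.
- Obtain $G_j$ from $R_j-F_j$ by repeatedly deleting vertices of degree less than $k_j$.
- Put $R_{j-1}=R_j-F_j-E(G_j)$. This graph has at most $k_jn$ edges.

The sets $F_j$, the sets $E(G_j)$ and the set $E(R_{-1})$ partition $E(G)$. We have $|F_j|\le k_j^{1.1}n$, and all degrees in $G_j$ lie in $[k_j,k_j^{1.21}]$. The sets $U_j$ are disjoint, since the vertices of $U_j$ are isolated in $R_{j-1}$.

A vertex of $G_{j+20}$ is isolated in $R_j-F_j$, so it lies in no $G_i$ with $i\le j$. Hence
$$\sum_j|V(G_j)|\le20n. \tag{8}$$
Using Euler tours, orient each $G_j$ so that every vertex has outdegree at least half its degree, rounded down.

### Step 2: small sets of endpoints

Put $\sigma_j=\lceil k_j^3\rceil$. We claim that there is a set $Z_j$ of at most $4nk_j^{-0.11}$ vertices such that every $v\in U_j\setminus Z_j$ has:

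- degree at most $k_{j+2}$ in $R_j$;
- at least $\sigma_j$ out-neighbours in $G_{j+20}$ that lie in $Z_j$.

Select each vertex independently with probability $1/k_j$. Since $1.1^{20}>6.7$, every vertex of $G_{j+20}$ has outdegree at least $k_j^6$. By Chebyshev's inequality, it has fewer than $\sigma_j$ selected out-neighbours with probability at most $1/k_j$. So for some outcome, the selected vertices and these deficient vertices together number at most $2n/k_j$. Add to them the at most $2nk_j^{-0.11}$ vertices of degree more than $k_{j+2}$ in $R_j$. The resulting set $Z_j$ has the claimed properties.

Call the vertices of $U_j\setminus Z_j$ *light*. For each such $v$, fix a set $\Gamma(v)\subseteq Z_j$ of exactly $\sigma_j$ out-neighbours in $G_{j+20}$.

### Step 3: pieces

Extend every arc $uv\in F_j$, directed from $u$ to $v$, to an *arm*. If $v$ is not light, the arm is $uv$. If $v$ is light, choose $z\in\Gamma(v)$ uniformly, independently for different arcs. The arm is then the walk $uvz$, and we call $vz$ its *connector*. In both cases the last vertex of the arm, called its *tip*, lies in $Z_j$.

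Let $D(x)$ be the total number of arms with tip $x$. By subadditivity of $z\mapsto z^{1/100}$ and Hölder's inequality,
$$\sum_x\big(\mathbb ED(x)\big)^{1/100}\le\sum_j|Z_j|^{0.99}|F_j|^{0.01}\le4n\sum_jk_j^{-0.09}=O(n). \tag{9}$$

Let $d^+(u)$ be the number of arcs leaving $u$, counted over all the sets $F_j$. Pair up these arcs uniformly at random, leaving one unpaired if $d^+(u)$ is odd. Do this independently for different $u$, and independently of the connectors. (Pairing the edges at a vertex is a common device; it is used, for example, in Kim's proof of the Erdős–Gallai conjecture [6].)

Discard every unpaired arm. Discard also every pair of arms that does not form a rainbow path, or that contains a connector chosen by another arm. The remaining pairs form a set $\mathcal Q$ of edge-disjoint rainbow paths with at most four edges. The ends of each of these paths are the tips of its two arms.

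We now bound the number of discarded arms. A connector $vz$ is oriented away from $v$, so only arcs with head $v$ can choose it. Hence the connector of a given arc in $F_j$ is chosen by another arc with probability at most $k_{j+2}/\sigma_j$.

Two paired arcs always form a rainbow path. Add their connectors one at a time. A connector at $v$ must avoid at most six labels other than $v$, and each label excludes at most one element of $\Gamma(v)$. So the expected number of discarded arms is at most
$$n+2\sum_j|F_j|\,\frac{k_{j+2}+6}{\sigma_j}=n+O\Big(n\sum_jk_j^{-0.69}\Big)=O(n). \tag{10}$$

### Step 4: loads

Give each piece of $\mathcal Q$ demand $1$. We claim that
$$\mathbb E\sum_x\ell(x)=O(n). \tag{11}$$

Fix $x$ and $h\ne x$, and consider the pieces ending at $x$ that contain $h$. By edge-disjointness, at most one of them contains the edge $e(x,h)$. Every other such piece is counted by one of the following variables, all defined before any discarding.

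- $X^1_{x,h}$ counts the arcs $uv$ with $v$ light and $h\in\{u,c(uv)\}$ whose arm has tip $x$.
- $X^2_{x,h}$ counts the arcs $uv$ with $h\in\{v,c(uv)\}$ whose arm is paired with an arm with tip $x$.
- $X^3_{x,h}$ counts the pairs in which one arm has tip $x$ and the other has a connector $vz$ with $h\in\{z,c(vz)\}$.

Thus
$$\ell(x)\le\min\{1,D(x)\}+\sum_{i=1}^3\max_hX^i_{x,h},\qquad\text{and}\qquad \sum_hX^i_{x,h}\le2D(x)\ \text{ for each }i.$$
We apply (7) to each of the three families.

*The first family.* For each light $v$, at most one arc $uv$ has $h\in\{u,c(uv)\}$. So $X^1_{x,h}$ is a sum of independent indicators, with mean at most
$$\nu_1(x)=\sum_{v\text{ light}:\ x\in\Gamma(v)}\frac1{|\Gamma(v)|}.$$
We have $\sum_x\nu_1(x)\le n$.

*The second family.* Condition on the connectors, and let $D_u(x)$ be the number of arms from $u$ with tip $x$. For each $u$, at most one arc $uv$ has $h\in\{v,c(uv)\}$. Two given arcs leaving $u$ are paired with probability at most $2/d^+(u)$. So $X^2_{x,h}$ is a sum of independent indicators, one for each $u$, with mean at most
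$$\nu_2(x)=\sum_{u:\,d^+(u)>0}\frac{2D_u(x)}{d^+(u)}.$$
We have $\sum_x\nu_2(x)\le2n$.

*The third family.* Condition on the pairing of the arcs. Then $X^3_{x,h}$ is a sum of independent indicators, one for each pair. The two arms of a pair are independent, and at most one $z\in\Gamma(v)$ has $h\in\{z,c(vz)\}$. So the mean is at most
$$\nu_3(x)=\sum_j\ \sum_{e\in F_j\text{ paired}}\frac{\Pr(\text{the arm of the partner of }e\text{ has tip }x)}{\sigma_j}.$$
We have $\sum_x\nu_3(x)\le\sum_j|F_j|/\sigma_j=O(n)$.

Apply (7), conditionally for the last two families, and then use Jensen's inequality. For each $i$ we obtain
$$\mathbb E\max_hX^i_{x,h}\le2\,\mathbb E\nu_i(x)+2\log\big(1+2\,\mathbb ED(x)\big).$$
Both $\min\{1,z\}$ and $\log(1+2z)$ are $O(z^{1/100})$ for $z\ge0$. Summing over $x$ and using (9) proves (11).

### Step 5: the decomposition

By (9), (10), (11) and Jensen's inequality, there is an outcome in which $O(n)$ arms are discarded and
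$$\sum_x\big(\ell(x)+D(x)^{1/100}\big)=O(n).$$
Fix such an outcome. Lemma 10 decomposes the union of $\mathcal Q$ into $O(n)$ rainbow paths. Use the arcs of the discarded arms, and the at most $k_0n$ edges of $R_{-1}$, as single-edge paths.

The edges not yet used are those of the graphs $G'_j$ obtained from $G_j$ by removing the connectors that occur in $\mathcal Q$. For $j<20$ we have $G_j'=G_j$. For $j\ge20$, a vertex of $G_j$ loses out-edges only if it is a light vertex of $U_{j-20}$, and then it loses at most $k_{j-18}$ of them. So it keeps at least $k_j/2-1-k_{j-18}\ge k_j/3$ out-edges.

Since $k_0$ is large, $k_j^{1.21}\le(k_j/3)^{5/4}$. Hence all degrees in $G'_j$ lie in $[k_j/3,(k_j/3)^{5/4}]$. Proposition 9 decomposes $G'_j$ into $O(|V(G_j)|)$ rainbow paths. By (8), these paths number $O(n)$ in total.

Every edge of $G$ now lies in exactly one of $O(n)$ rainbow paths. This proves Theorem 2. $\square$

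## 8. Open problems

The best constants in Theorems 1 and 2 remain unknown. Our argument does not recover the sharp coefficient $1/2$ that Liu, Xu and Yang [7] obtained for covers of dense graphs. It is natural to ask whether $(1/2+o(1))n$ rainbow paths suffice, even for a decomposition, whenever the minimum degree tends to infinity.

## References

1. R. Baber et al., *A collection of open problems in celebration of Imre Leader's 60th birthday*, arXiv:2310.18163.
2. M. Bonamy, F. Botler, F. Dross, T. Naia and J. Skokan, *Separating the edges of a graph by a linear number of paths*, Advances in Combinatorics 2023:6.
3. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992), 1893–1901.
4. D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, *A tail bound for read-$k$ families of functions*, Random Structures Algorithms 47 (2015), 99–108.
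5. R. L. Graham and D. J. Kleitman, *Increasing paths in edge ordered graphs*, Period. Math. Hungar. 3 (1973), 141–148.
6. J. Kim, *A proof of the Erdős–Gallai cycle decomposition conjecture*, arXiv:2610.07840.
7. X.-C. Liu, B. Xu and X. Yang, *Sharp rainbow path covers in dense and complete multipartite graphs*, arXiv:2609.18740.
8. L. Lovász, *On covering of graphs*, in Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 231–236.
9. V. Rödl, *On a packing and covering problem*, European J. Combin. 6 (1985), 69–78.
10. P. Winkler, *Puzzled: solutions and sources*, Commun. ACM 51(9) (2008).
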